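\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\nx}{{\circ}}
\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ineg}{{\sim}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\itl}{{\sf ITL}^{\sf c}}
\newcommand{\lan}{\mathcal L}
\newcommand{\tower}{\textnormal{\textsc{Tower}}}
\newcommand{\hack}{\mathbf F_{\omega^\omega}}

\begin{document}

\title{The full intuitionistic temporal logic of dynamical systems is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

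\begin{abstract}
Intuitionistic linear temporal logic can be interpreted over topological spaces equipped with a continuous self-map. Fern\'andez-Duque proved that the logic with `next', `eventually' and a universal modality is decidable. He left open its complexity, as well as decidability in the presence of `henceforth'. We show that the full logic has an effective finite quasimodel property and is therefore decidable; in particular, so is Kremer's logic of `next' and `henceforth'. We also prove that the `henceforth'-free logic is \tower-complete, whereas the full logic is not primitive recursive, nor even multiply recursive.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dynamical system} consists of a topological space $X$ and a continuous map $f\colon X\to X$. Properties such as recurrence and stability concern all iterates of $f$ near a point, so a logic for these systems should combine spatial reasoning with the tenses `eventually' and `henceforth'. The difficulty is to do so without losing decidability. Fern\'andez-Duque \cite{FD18} showed that intuitionistic logic can support the first of these tenses. The purpose of this article is to show that it supports both, and to examine the computational cost.

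\subsection{From classical to intuitionistic logic}

Dynamic topological logic \cite{ADN,KM} adds tenses to the topological reading of $\sf S4$. It is computably enumerable \cite{FD09} but undecidable \cite{KKWZ}. Kremer \cite{Kremer} proposed an intuitionistic alternative, in which every formula denotes an open set. His logic $\itl_\nec$ has the tenses $\nx$ (`next') and $\nec$ (`henceforth').

The main theorem of \cite{FD18} is the decidability of the logic $\itl_{\ps\forall}$, which has $\nx$, $\ps$ (`eventually') and a universal modality $\forall$. The algorithm given there is non-elementary. That article asks for the complexity of $\itl_{\ps\forall}$ and whether $\itl_\nec$ is decidable. It lists the full logic $\itl$, with all of these operators, as computably enumerable but not known to be decidable.

\subsection{The problem with `henceforth'}

The points whose entire orbit satisfies a formula need not form an open set. The structures of \cite{FD18} are finite because their labels vary continuously, and, as explained there, this fails once such information is recorded.

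Later work has avoided this obstacle. Boudou et al.\ axiomatized the $\nec$-free logic \cite{BDF22}, noting that no useful notion of quasimodel was available for $\nec$. They also proved decidability with $\nec$ over systems based on posets \cite{BDF17}, where all intersections of open sets are open and a different logic results. Decidability for Kremer's semantics is again listed as open in \cite{BDFK}; see \cite{Zenger} for a recent account of the area. We know of no earlier non-elementary lower bound for these logics.

\subsection{Our results}

We prove the following.
\begin{enumerate}
\item The full logic $\itl$ is decidable, and hence so is $\itl_\nec$ (Theorem \ref{ThmDec}).
\item The logic $\itl_{\ps\forall}$ is \tower-complete, and $\itl_\nec$ is \tower-hard (Theorem \ref{ThmTower}). Thus the non-elementary cost in \cite{FD18} is unavoidable.
\item The full logic is $\hack$-hard (Theorem \ref{ThmHack}). Thus no primitive recursive translation reduces (1) to the $\nec$-free case.
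\end{enumerate}

Decidability is proved in two steps. First, Kruskal's theorem provides a finite quotient $Q$ of a given model such that all small configurations in $Q$ already occur in the model. Second, along a finite stretch of an orbit, the discontinuous information at the start is determined by that at the end, together with a bounded number of open conditions. This lets us gather stretches of \emph{all} lengths into one finite structure, whose size is bounded in terms of $Q$.

Quasimodels, limit models and simulations come from \cite{FD09,FD18}. Kruskal's theorem and lossy channel systems were brought to this subject in \cite{GKWZ,KKWZ}, and the former has recently been applied to $\sf IK4$ and $\sf IS4$ \cite{Piazza,GKMS}. The proof of (2) adapts the nested counters of Stockmeyer \cite{Stockmeyer} and Sistla et al.~\cite{SVW}.

\subsection*{Layout}
\begin{itemize}[align=left]
\item[\S\ref{SecBasic}.] The logics and their semantics.
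\item[\S\ref{SecQuasi}.] Quasimodels for the full language, and their soundness.
\item[\S\ref{SecPat}.] Patterns and faithful quotients.
\item[\S\ref{SecBridge}.] A finite structure representing all finite stretches of orbits.
\item[\S\ref{SecDec}.] The finite quasimodel property and decidability.
\item[\S\ref{SecTower}.] \tower-completeness of the $\nec$-free logic.
\item[\S\ref{SecHack}.] The lower bound for the full logic.
\item[\S\ref{SecConc}.] Summary and open questions.
\end{itemize}

\section{Syntax and Semantics}\label{SecBasic}

\subsection{Preorders and topology}

We write $\#A$ for the cardinality of $A$ and $\cl A$ for its closure. Two facts will be used tacitly: $U\cap\cl A\subseteq\cl(U\cap A)$ for open $U$, and $\tau(\cl A)\subseteq\cl\tau(A)$ for continuous $\tau$.

A preorder $(Q,\peq)$ always carries the topology of downward closed sets. Hence $q\in\cl A$ iff $r\peq q$ for some $r\in A$, and a map $\tau\colon X\to Q$ is continuous iff $\{y:\tau(y)\peq\tau(x)\}$ is open for every $x$. We write $q\approx r$ if $q\peq r\peq q$. The $\approx$-classes $[q]$ are called \emph{clusters}, and they form a poset. A relation $S$ between preorders is \emph{continuous} if, whenever $q'\peq q\mathrel Sr$, there is $r'$ with $q'\mathrel Sr'\peq r$. Compositions of continuous relations are continuous.

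\subsection{The logics}

The language $\lan$ is built from variables and $\bot$ using $\wedge,\vee,\imp,\nx,\ps,\nec,\forall$. We write $\ineg\varphi$ for $\varphi\imp\bot$. The modality $\exists$ of \cite{FD18} is definable as $\ineg\forall\ineg$, so we omit it.

\begin{defn}
A \emph{model} is a dynamical system $(X,f)$ with an open set $\val p$ for each variable $p$. We interpret $\bot,\wedge,\vee$ by $\varnothing,\cap,\cup$, and set
\begin{align*}
\val{\varphi\imp\psi}&=X\setminus\cl(\val\varphi\setminus\val\psi),&
\val{\nx\varphi}&=f^{-1}\val\varphi,\\
\val{\nec\varphi}&=\operatorname{int}\bigcap_{n<\omega}f^{-n}\val\varphi,&
\val{\ps\varphi}&=\bigcup_{n<\omega}f^{-n}\val\varphi.
\end{align*}
Finally, $\val{\forall\varphi}=X$ if $\val\varphi=X$, and $\val{\forall\varphi}=\varnothing$ otherwise. The model \emph{falsifies} $\varphi$ if $\val\varphi\neq X$.
\end{defn}

We denote a model by its domain. Every $\val\varphi$ is open, and $\varphi\imp\psi$ holds everywhere iff $\val\varphi\subseteq\val\psi$. The logic $\itl$ is the set of \emph{valid} formulas, those which no model falsifies. For $M\subseteq\{\ps,\nec,\forall\}$, let $\lan_M$ be the fragment whose modalities are $\nx$ and those in $M$, and let $\itl_M=\itl\cap\lan_M$. Our $\itl_{\ps\forall}$ is called $\itl_\ps$ in \cite{FD18}.

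\begin{exam}\label{ExNotOpen}
Let $X=\mathbb R$, $f(x)=2x$ and $\val p=(-1,1)$. Only the orbit of $0$ stays in $\val p$. Thus $\val{\nec p}=\varnothing$, and the truth value of $\nec p$ does not record what is special about $0$.
\end{exam}

\section{Quasimodels}\label{SecQuasi}

In this section we introduce the finite structures that will replace models. Until the end of \S\ref{SecDec}, fix a finite set $\Sigma\subseteq\lan$ closed under subformulas, and let $\Gamma=\{\varphi:\nec\varphi\in\Sigma\}$.

A \emph{labelled space} is a topological space $X$ with a function $\lambda=(\ell,g)$ from $X$ to the finite set $\Lambda=\mathcal P(\Sigma)\times\mathcal P(\Gamma)$. No continuity is assumed. A \emph{morphism} is a continuous map that preserves $\lambda$. A labelled preorder is \emph{monotone} if $r\peq q$ implies $\ell(q)\subseteq\ell(r)$. Models are labelled by
\[
\ell(x)=\{\varphi\in\Sigma:x\in\val\varphi\},\qquad
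g(x)=\{\varphi\in\Gamma:f^n(x)\in\val\varphi\text{ for all }n\}.
\]
The component $g$ supplies the information that was missing in Example \ref{ExNotOpen}.

A pair $(q,r)$ of labelled points is \emph{sensible} if $g(q)=\ell(q)\cap g(r)$ and, for all $\nx\varphi,\ps\psi\in\Sigma$,
\[
\nx\varphi\in\ell(q)\iff\varphi\in\ell(r),\qquad
\ps\psi\in\ell(q)\iff\psi\in\ell(q)\text{ or }\ps\psi\in\ell(r).
\]
A relation is sensible if all its pairs are. The \emph{eventualities} of $q$ are of two kinds:
\begin{itemize}
\item the formulas $\ps\varphi\in\ell(q)$, \emph{fulfilled} at any $r$ with $\varphi\in\ell(r)$;
\item the elements $\varphi\in\Gamma\setminus g(q)$, \emph{fulfilled} at any $r$ with $\varphi\notin\ell(r)$.
\end{itemize}
If $(q,r)$ is sensible, then each eventuality of $q$ is either fulfilled at $q$ or is an eventuality of $r$. In a model, $(x,f(x))$ is sensible, and each eventuality of $x$ is fulfilled on its orbit.

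\begin{defn}
A \emph{frame} is a finite monotone labelled preorder $W$ such that, for all $q\in W$ and all formulas of $\Sigma$ of the forms shown:
\begin{enumerate}[label=(F\arabic*)]
\item $\bot\notin\ell(q)$, and $\ell(q)$ obeys the usual truth conditions for $\wedge,\vee$;
\item $(\varphi\imp\psi)\in\ell(q)$ iff every $r\peq q$ with $\varphi\in\ell(r)$ has $\psi\in\ell(r)$;
\item $\nec\varphi\in\ell(q)$ iff $\varphi\in g(r)$ for all $r\peq q$;
\item $\forall\varphi\in\ell(q)$ iff $\varphi\in\ell(r)$ for all $r\in W$.
\end{enumerate}
A \emph{quasimodel} is a frame with a serial, continuous, sensible relation $S\subseteq W\times W$ such that each eventuality of each $q$ is fulfilled at some $r$ with $q\mathrel{S^n}r$, $n\ge0$. It \emph{falsifies} $\varphi\in\Sigma$ if $\varphi\notin\ell(q)$ for some $q$.
\end{defn}

It is decidable whether a finite structure is a quasimodel. Soundness follows from the limit construction of \cite{FD09,FD18}, which we repeat for our labels.

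\begin{prop}\label{PropSound}
A formula of $\Sigma$ that is falsified by a quasimodel is falsified by a model.
\end{prop}

\begin{proof}
Call an infinite $S$-path $\vec q=(q_i)_{i<\omega}$ \emph{realizing} if each eventuality of each $q_i$ is fulfilled at some $q_j$ with $j\ge i$. Every finite path extends to a realizing one, as follows. Consider the eventualities of its last point in turn. Any that has not been fulfilled in the meantime is an eventuality of the current last point, so the path can be prolonged to fulfil it. Then add one step by seriality, and repeat the whole procedure forever. An eventuality of any $q_i$ is fulfilled by the end of the next round.

Let $X$ be the set of realizing paths, with the basic open sets
\[U_n(\vec q)=\{\vec r\in X:r_i\peq q_i\text{ for all }i\le n\}.\]
The shift $f$ is continuous, as it maps $U_{n+1}(\vec q)$ into $U_n(f(\vec q))$. By the continuity of $S$ and the previous paragraph,
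\begin{equation}\label{EqLift}
\text{if $r\peq q_0$, then every $U_n(\vec q)$ contains a path starting at $r$.}
\end{equation}
Put $\val p=\{\vec q:p\in\ell(q_0)\}$, which is open by monotonicity. We prove by induction that $\vec q\in\val\varphi$ iff $\varphi\in\ell(q_0)$, for all $\varphi\in\Sigma$. This suffices, since every point starts a realizing path.

The cases of $\bot,\wedge,\vee,\nx,\forall$ are immediate. For $\imp$, apply (F2), using $U_0(\vec q)$ in one direction and \eqref{EqLift} in the other. For a realizing path $\vec r$, sensibility and fulfilment give
\[
\ps\psi\in\ell(r_0)\iff\exists i\ \psi\in\ell(r_i),\qquad
\psi\in g(r_0)\iff\forall i\ \psi\in\ell(r_i),
\]
for $\ps\psi\in\Sigma$ and $\psi\in\Gamma$ respectively. The first equivalence settles $\ps$. By the second and the induction hypothesis, $\bigcap_if^{-i}\val\psi=\{\vec r:\psi\in g(r_0)\}$. If $\nec\psi\in\ell(q_0)$, this set contains $U_0(\vec q)$ by (F3). Otherwise, by (F3) and \eqref{EqLift}, it contains no $U_n(\vec q)$. This settles $\nec$.
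\end{proof}

We will recognize frames by the following criterion.

\begin{lem}\label{LemFrame}
Let $X$ be a model and $W$ a finite monotone labelled preorder. Suppose that for each $q\in W$,
\begin{enumerate}[label=(\alph*)]
\item $\nec\varphi\in\ell(q)$ implies $\varphi\in g(q)$, and
\item $q\approx\tau(x)$ for some morphism $\tau\colon X\to W$ and some $x\in X$.
\end{enumerate}
Then $W$ is a frame.
\end{lem}

\begin{proof}
In (b), monotonicity gives $\ell(q)=\ell(x)$. So $\ell$ takes the same values on $W$ as on $X$, which yields (F1) and (F4). Together with monotonicity and (a), it also yields the left-to-right directions of (F2) and (F3).

For the converses, note that $U=\{y:\tau(y)\peq q\}$ is a neighborhood of $x$. If $(\varphi\imp\psi)\notin\ell(x)$, then $U$ contains some $y\in\val\varphi\setminus\val\psi$. If $\nec\varphi\notin\ell(x)$, then $U$ contains some $y$ with $\varphi\notin g(y)$. In either case take $r=\tau(y)$.
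\end{proof}

\section{Patterns}\label{SecPat}

Since $g$ is not monotone, labels may alternate indefinitely as we pass to nearby points. We describe such behavior by trees.

\begin{defn}
A \emph{pattern} is a finite rooted tree labelled by $\Lambda$, taken up to isomorphism. We write $w=\langle a;w_1,\dots,w_k\rangle$ if its root has label $a$ and immediate subtrees $w_1,\dots,w_k$. For a labelled space $X$, define recursively
\[X[w]=\lambda^{-1}(a)\cap\bigcap_{i=1}^k\cl X[w_i].\]
We say that $X$ \emph{realizes} $w$ if $X[w]\neq\varnothing$.
\end{defn}

Define $v\unlhd w$ recursively to hold if either $v\unlhd w_j$ for some immediate subtree $w_j$ of $w$, or the two roots have the same label and there is an injection $e$ with $v_i\unlhd w_{e(i)}$ for all immediate subtrees $v_i$ of $v$. Kruskal's theorem \cite{Kruskal} states that in every infinite sequence of patterns, some term is $\unlhd$ a later one.

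\begin{lem}\label{LemPat}
Let $X,Y$ be labelled spaces.
\begin{enumerate}
\item If $\tau\colon X\to Y$ is a morphism, then $\tau(X[w])\subseteq Y[w]$.
\item If $v\unlhd w$, then $X[w]\subseteq\cl X[v]$. So if $X$ realizes $w$, it realizes $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims follow by induction on $w$. For (1), use $\tau(\cl A)\subseteq\cl\tau(A)$. For (2), the first clause for $\unlhd$ gives $X[w]\subseteq\cl X[w_j]\subseteq\cl X[v]$. The second gives $\cl X[w_{e(i)}]\subseteq\cl X[v_i]$ for all $i$, whence $X[w]\subseteq X[v]$.
\end{proof}

Let $Q$ be a finite labelled preorder and $q\in Q$. The \emph{unravellings} of $q$ are
\[u_0(q)=\langle\lambda(q)\rangle,\qquad u_{j+1}(q)=\langle\lambda(q);(u_j(r))_{r\peq q}\rangle.\]
By induction, $q\in Q[u_j(q)]$, and $u_j(q)$ has at most $(\#Q+1)^j$ nodes. Deep unravellings give simulations, in the following sense.

\begin{lem}\label{LemSim}
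Let $Q,Y$ be finite labelled preorders and $d\ge\#Q\cdot\#Y$. Then $E=\{(q,y):y\in Y[u_d(q)]\}$ is a continuous relation, and related points have the same label.
\end{lem}

\begin{proof}
Let $E_j=\{(q,y):y\in Y[u_j(q)]\}$. Then $q\mathrel{E_0}y$ iff $\lambda(q)=\lambda(y)$. Moreover, $q\mathrel{E_{j+1}}y$ iff $q\mathrel{E_0}y$ and for each $q'\peq q$ there is $y'\peq y$ with $q'\mathrel{E_j}y'$. Hence $E_0\supseteq E_1\supseteq\cdots$, and the sequence is constant once two consecutive terms agree. It follows that $E_d=E_{d+1}$, which gives the claim.
\end{proof}

A finite image of a model may realize patterns that the model does not. Next we show that these can be made large relative to the image itself.

\begin{defn}
A \emph{quotient} of a model $X$ is a finite monotone labelled preorder $Q$ with a surjective morphism $\pi\colon X\to Q$. It is \emph{$n$-faithful} if every pattern with at most $n$ nodes that is realized in $Q$ is realized in $X$.
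\end{defn}

\begin{prop}\label{PropFaithful}
Given $\Sigma$ and a program for a function $h\colon\omega\to\omega$, one can compute a number $b$ such that every model has an $h(\#Q)$-faithful quotient $Q$ with $\#Q\le b$.
\end{prop}

\begin{proof}
Let $X$ be a model and $n\ge1$. Let $\Pi_n(x)$ be the set of patterns $w$ with at most $n$ nodes such that $x\in\cl X[w]$. Put $\pi_n(x)=(\lambda(x),\Pi_n(x))$ and $Q_n=\pi_n(X)$. Label $Q_n$ by the first component, and preorder it by inclusion of the second. Then $\#Q_n\le c(n)$ for an increasing function $c$ computable from $\Sigma$.

We claim that $Q_n$ is an $n$-faithful quotient. The set $\{y:\Pi_n(y)\subseteq\Pi_n(x)\}$ is the complement of finitely many closed sets, so $\pi_n$ is continuous. If $\Pi_n(y)\subseteq\Pi_n(x)$, then $\langle\lambda(y)\rangle\in\Pi_n(x)$, so every neighborhood of $x$ contains a point labelled $\lambda(y)$. Since truth sets are open, $\ell(x)\subseteq\ell(y)$. Thus $Q_n$ is monotone.

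For faithfulness, we show by induction on $w=\langle a;w_1,\dots,w_k\rangle$, with at most $n$ nodes, that $\pi_n(x)\in Q_n[w]$ implies $x\in X[w]$. We have $\lambda(x)=a$, and for each $i$ there is $y_i$ with $\pi_n(y_i)\peq\pi_n(x)$ and $\pi_n(y_i)\in Q_n[w_i]$. By induction $y_i\in X[w_i]$, so $w_i\in\Pi_n(y_i)\subseteq\Pi_n(x)$. This says that $x\in\cl X[w_i]$, as required.

Now let $n_0=1$, and let $n_{i+1}$ be the maximum of $n_i$ and all $h(k)$ with $k\le c(n_i)$. Call a sequence of patterns $w_0,w_1,\dots$ \emph{bad} if each $w_i$ has at most $n_{i+1}$ nodes and $w_i\unlhd w_j$ never holds for $i<j$. The finite bad sequences form a finitely branching tree, which has no infinite branch by Kruskal's theorem. By K\H onig's lemma it is finite, so exhaustive search computes the greatest length $L$ of a bad sequence. Note that $L$ does not depend on $X$.

Suppose that for each $i\le L$ the quotient $Q_{n_i}$ fails to be $h(\#Q_{n_i})$-faithful. Choose $w_i$ with at most $n_{i+1}$ nodes, realized in $Q_{n_i}$ but not in $X$. If $i<j$, then $Q_{n_j}$ is $n_{i+1}$-faithful, so it does not realize $w_i$. It does realize $w_j$, so $w_i\unlhd w_j$ fails by Lemma \ref{LemPat}(2). We have found a bad sequence of length $L+1$, a contradiction. Hence $b=c(n_L)$ is as required.
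\end{proof}

\section{Representing Finite Stretches of Orbits}\label{SecBridge}

A quotient need not carry a suitable transition relation. To supply one, we construct a second finite structure, in which one can follow an orbit for any finite time and then return to the quotient.

\subsection{Continuous labels}

The next lemma expresses the finiteness of irreducible moments \cite[\S9]{FD18} in terms of closed sets. Let $c_0=0$ and $c_{i+1}=c_i+2^{c_i}$.

\begin{lem}\label{LemMono}
Let $\rho$ be a continuous map from a space $T$ to a finite poset $P$. There are a poset $Z$ with $\#Z\le2^{c_{\#P}}$, a continuous surjection $\sigma\colon T\to Z$, and an order-preserving map $\hat\rho\colon Z\to P$ with $\hat\rho\sigma=\rho$, having the following property.

Say that $t\in T$ \emph{represents} $z\in Z$ if $\rho(t)=\hat\rho(z)$ and $z\peq\sigma(t)$. Whenever $z\peq\sigma(t)$, every neighborhood of $t$ contains a point representing $z$.
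\end{lem}

\begin{proof}
By recursion on $p\in P$, let $\mathcal C_{\prec p}=\bigcup_{p'\prec p}\mathcal C_{p'}$ and
\[\mathcal C_p=\Big\{\cl\Big(\rho^{-1}(p)\cap\bigcap\mathcal D\Big):\mathcal D\subseteq\mathcal C_{\prec p}\Big\},\]
where $\bigcap\varnothing=T$. Listing $P$ along a linear extension shows that $\mathcal C=\bigcup_p\mathcal C_p$ has at most $c_{\#P}$ elements. Put $\sigma(t)=\{C\in\mathcal C:t\in C\}$, and order $Z=\sigma(T)$ by inclusion. Since $\mathcal C$ is a finite family of closed sets, $\sigma$ is continuous.

By the continuity of $\rho$,
\begin{equation}\label{EqLevel}
t\in C\in\mathcal C_p\quad\text{implies}\quad p\peq\rho(t).
\end{equation}
Each $t'$ belongs to $\cl\rho^{-1}(\rho(t'))\in\mathcal C_{\rho(t')}$. So $\sigma(t')\subseteq\sigma(t)$ implies $\rho(t')\peq\rho(t)$, and $\hat\rho$ is well defined and order-preserving.

Now let $z=\sigma(t')\subseteq\sigma(t)$. Put $p=\rho(t')$, $\mathcal D=z\cap\mathcal C_{\prec p}$ and $A=\rho^{-1}(p)\cap\bigcap\mathcal D$. Since $t'\in A$, we have $\cl A\in z$, and so $t\in\cl A$. It remains to see that all points of $A$ represent $z$, that is, $A\subseteq C$ for every $C\in z$.

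By \eqref{EqLevel}, $C\in\mathcal C_{\prec p}\cup\mathcal C_p$. If $C\in\mathcal C_{\prec p}$, then $C\in\mathcal D$ and we are done. Otherwise $C=\cl(\rho^{-1}(p)\cap\bigcap\mathcal D')$ with $\mathcal D'\subseteq\mathcal C_{\prec p}$. Each member of $\mathcal D'$ is closed, so it includes $C$ and hence contains $t'$. Thus $\mathcal D'\subseteq\mathcal D$, and again $A\subseteq C$.
\end{proof}

\subsection{Returning to the quotient}

We cannot apply Lemma \ref{LemMono} to $\lambda$. Instead we apply it to continuous data from which $g$ can be recovered once the end of the stretch is known. Below, $Q\sqcup Y$ is the disjoint union, with no comparabilities between its two parts.

\begin{prop}\label{PropBridge}
There is a function $s\colon\omega\to\omega$, computable from $\Sigma$, with the following property. For every quotient $\tau_0\colon X\to Q$ of a model, there are a monotone labelled preorder $Y$ with $\#Y\le s(\#Q)$, morphisms $\tau_m\colon X\to Y$ for $m\ge1$, and a relation $R\subseteq Y\times(Q\sqcup Y)$ such that:
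\begin{enumerate}
\item $Q\sqcup Y$ is a frame;
\item $R$ is continuous and sensible;
\item from each $y\in Y$ there is a finite $R$-path to a point of $Q$;
\item $\tau_m(x)\mathrel R\tau_{m-1}(f(x))$ for all $x\in X$ and $m\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T=X\times\{1,2,\dots\}$, with the second factor discrete. For $(x,m)\in T$, define
\begin{align*}
A(x,m)&=\{\varphi\in\Gamma:\varphi\in\ell(f^i(x))\text{ for all }i<m\},\\
B(x,m)&=\{\varphi\in\Gamma:\nec\varphi\in\ell(f^i(x))\text{ for some }i<m\},\\
C(x,m)&=[\tau_0(f^m(x))],
\end{align*}
and let $\rho(x,m)=(\ell(x),A(x,m),B(x,m),C(x,m))$. Order such quadruples componentwise, by reverse inclusion in the first three places and by the order of clusters in the last. This gives a poset $P$ with at most $8^{\#\Sigma}\cdot\#Q$ elements.

The map $\rho\colon T\to P$ is continuous, because $f$ and $\tau_0$ are continuous, truth sets are open, and only finitely many iterates occur for each $m$. Take $Z,\sigma,\hat\rho$ from Lemma \ref{LemMono}, and write $\hat\rho(z)=(\ell(z),A(z),B(z),C(z))$. Set
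\[Y=\{(z,r)\in Z\times Q:r\in C(z)\text{ and }B(z)\subseteq g(r)\}.\]
Let $(z',r')\peq(z,r)$ iff $z'\peq z$, and define
\[\ell(z,r)=\ell(z),\qquad g(z,r)=A(z)\cap g(r).\]
Then $Y$ is monotone, and $\#Y\le\#Z\cdot\#Q$ gives the function $s$.

For $m\ge1$, put $\tau_m(x)=(\sigma(x,m),\tau_0(f^m(x)))$. This belongs to $Y$, since if $\nec\varphi$ holds at $f^i(x)$ with $i<m$, then $\varphi\in g(f^m(x))$. The map $\tau_m$ is continuous because $\sigma$ is, and it preserves labels because $g(x)=A(x,m)\cap g(f^m(x))$.

We now define $R$. Whenever $(z,r)\in Y$ and $(x,m)$ represents $z$, we put
\begin{equation}\label{EqR}
(z,r)\mathrel R
\begin{cases}
(\sigma(f(x),m-1),r)&\text{if }m>1,\\
r&\text{if }m=1.
\end{cases}
\end{equation}
When $m>1$, the right-hand side lies in $Y$, since $C(f(x),m-1)=C(x,m)$ and $B(f(x),m-1)\subseteq B(x,m)$. As $(x,m)$ represents $\sigma(x,m)$, claim (4) is immediate. Claim (3) holds because every element of $Y$ has the form $(\sigma(x,m),r)$, and $m$ such steps lead from it to $r$.

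For (1), we apply Lemma \ref{LemFrame}. Points of $Q$ satisfy its hypotheses because $\tau_0$ is a surjective morphism. A point $y=(\sigma(x,m),r)$ of $Y$ satisfies $y\approx\tau_m(x)$. If $\nec\varphi\in\ell(y)=\ell(x)$, then $\varphi\in A(x,m)$ and $\varphi\in B(x,m)\subseteq g(r)$, so $\varphi\in g(y)$.

It remains to prove (2). Let $y=(z,r)$, and let $t$ be the right-hand side of \eqref{EqR}, obtained from $(x,m)$. Then $\ell(y)=\ell(x)$ and $\ell(t)=\ell(f(x))$; for $m=1$ the latter holds since $r\approx\tau_0(f(x))$. This gives the conditions for $\nx$ and $\ps$. We also have $A(x,1)=\ell(x)\cap\Gamma$, and $A(x,m)=\ell(x)\cap A(f(x),m-1)$ for $m>1$. In both cases $g(y)=\ell(y)\cap g(t)$, so $(y,t)$ is sensible.

For continuity, let $y'=(z',r')\peq y$, so that $z'\peq\sigma(x,m)$. If $m>1$, then
\[\{(x',m):\sigma(f(x'),m-1)\peq\sigma(f(x),m-1)\}\]
is a neighborhood of $(x,m)$. It therefore contains some $(x',m)$ representing $z'$, and $y'\mathrel R(\sigma(f(x'),m-1),r')\peq t$. If $m=1$, then the neighborhood $X\times\{1\}$ contains a point representing $z'$, so $y'\mathrel Rr'$. Since $C(z')\peq C(z)$, we have $r'\peq r=t$.
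\end{proof}

\section{Decidability}\label{SecDec}

The size of $Y$ does not depend on the lengths of the stretches that it represents. So if $Q$ is faithful enough, a single simulation connects $Q$ to stretches of every length.

\begin{thm}\label{ThmFinite}
From $\varphi\in\lan$ one can compute a number $N$ such that $\varphi$ is falsified by a model if and only if it is falsified by a quasimodel with at most $N$ points, labelled using the set $\Sigma$ of subformulas of $\varphi$.
\end{thm}

\begin{proof}
One direction is Proposition \ref{PropSound}. For the other, take $s$ from Proposition \ref{PropBridge} and put $h(k)=(k+1)^{k\cdot s(k)}$. Compute $b$ by Proposition \ref{PropFaithful}, and let $N=\max_{k\le b}(k+s(k))$.

Suppose that $X$ falsifies $\varphi$. Let $\tau_0\colon X\to Q$ be an $h(\#Q)$-faithful quotient with $\#Q\le b$, and take $Y$, $\tau_m$ and $R$ from Proposition \ref{PropBridge}. Let $d=\#Q\cdot s(\#Q)$, and let $E\subseteq Q\times Y$ be the relation of Lemma \ref{LemSim}. On the frame $W=Q\sqcup Y$, define
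\[S=R\cup\{(q,t):q\mathrel Ey\mathrel Rt\text{ for some }y\}.\]
This is continuous because $E$ and $R$ are. It is sensible because $R$ is sensible and $E$ preserves labels.

Let $q\in Q$. The pattern $u_d(q)$ is realized in $Q$ and has at most $h(\#Q)$ nodes, so there is $x\in X[u_d(q)]$. In particular, $\lambda(x)=\lambda(q)$. By Lemma \ref{LemPat}(1), $q\mathrel E\tau_m(x)$ for \emph{every} $m\ge1$. Proposition \ref{PropBridge}(4) now gives
\[q\mathrel S\tau_{m-1}(f(x))\mathrel S\cdots\mathrel S\tau_0(f^m(x)).\]
Thus $q$ has a successor. Moreover, each eventuality of $q$ is an eventuality of $x$, and so is fulfilled at some $f^m(x)$. It is then fulfilled at $q$ if $m=0$, and at the end of the displayed path otherwise.

From a point $y\in Y$ there is an $S$-path to $Q$, so $y$ also has a successor. An eventuality of $y$ is either fulfilled along this path or is an eventuality of its endpoint, to which the previous paragraph applies.

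Hence $(W,S)$ is a quasimodel with at most $N$ points. It falsifies $\varphi$ because $\tau_0$ preserves labels.
\end{proof}

Searching through the structures with at most $N$ points gives our main result.

\begin{thm}\label{ThmDec}
The logic $\itl$ is decidable. In particular, Kremer's logic $\itl_\nec$ is decidable.
\end{thm}

\section{The Complexity of the $\nec$-free Logic}\label{SecTower}

Let ${\rm tow}(0)=1$ and ${\rm tow}(n+1)=2^{{\rm tow}(n)}$. The class \tower\ consists of the problems solvable in time, or equivalently in space, ${\rm tow}(e(n))$ for some elementary $e$. Hardness refers to elementary reductions \cite{Schmitz}. We obtain our lower bound from a tiling problem.

\subsection{Tilings}

A \emph{tiling system} is a tuple $\mathcal D=(D,\iota,I,H,V)$, where $D$ is finite, $\iota\in I\subseteq D$, $H\subseteq D\times(D\setminus\{\iota\})$ and $V\subseteq D\times D$. A \emph{solution of width $N\ge1$} is a sequence $(d_t)_{t<\omega}$ such that $d_0=\iota$, $d_t\in I$ for $t<N$, and
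\[d_t\mathrel Hd_{t+1},\qquad d_t\mathrel Vd_{t+N}\qquad\text{for all }t.\]
Note that $\iota$ occurs only at position $0$. Put $T_0=1$ and $T_{k+1}=T_k2^{T_k}$, so that $T_k\ge{\rm tow}(k)$.

\begin{lem}\label{LemTiling}
It is \tower-hard to decide, given $\mathcal D$ and $n$ in unary, whether $\mathcal D$ has a solution of width $T_n$.
\end{lem}

\begin{proof}
It is \tower-hard to decide whether a deterministic one-tape machine accepts the empty input, given $n$ in unary and the promise that it halts using at most $T_n-2$ cells. Assume that the head starts on a left end marker, in a non-halting state, and never moves left of the marker. Assume also that halting configurations repeat forever.

Write the configurations as words of length $N=T_n$ and concatenate them to a sequence $(\gamma_t)_{t<\omega}$. Let $\gamma_{-1}$ be blank. Then $\gamma_t$ is blank for $0<t<N$, and $\gamma_{t+N}=\delta(\gamma_{t-1},\gamma_t,\gamma_{t+1})$ for a function $\delta$ depending only on the machine.

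Take as tiles the tuples $(i,\alpha,\beta,\gamma)$ of a bit and three symbols such that $\beta$ carries no rejecting state. Let $\iota=(1,\gamma_{-1},\gamma_0,\gamma_1)$, and let $I$ consist of $\iota$ and the tiles with blank $\beta$. Using primes for the second tile, let $H$ require $i'=0$, $\alpha'=\beta$, $\beta'=\gamma$, and let $V$ require $\beta'=\delta(\alpha,\beta,\gamma)$. The $\beta$-components of a solution of width $N$ must spell $(\gamma_t)$. So a solution exists iff the machine accepts.
\end{proof}

We also need the \emph{counter system}. Its tiles are the tuples $(i,a,b,c,h)\in\{0,1\}^5$, with $\iota=(1,1,0,1,0)$, and $I$ consists of $\iota$ and the tiles with $a=b=0$. Its relations are
\begin{align*}
H&:\quad i'=0,\quad c'=a'\vee(b\wedge c),\quad h'=h\vee(a'\wedge b\wedge c);\\
V&:\quad a'=a,\quad b'=b+c\bmod2.
\end{align*}
For each width $N$, these rules determine each tile from the earlier ones, and there is exactly one solution. In it, $a_t=1$ iff $N$ divides $t$. The bits $b$ in the $j$-th block of length $N$ spell $j\bmod2^N$, least significant bit first, and $c$ is the carry. Hence $h_t=0$ iff $t<N2^N$. Call the tiles with $h=0$ \emph{running}.

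\subsection{Nested timers}

The idea of the reduction is that a point can measure a long distance along its orbit by consulting a nearby point which runs a counter. That counter is checked in the same way by a smaller one.

\begin{prop}\label{PropTower}
Given $\mathcal D$ and $n$ in unary, one can construct in polynomial time $\varphi_\forall\in\lan_\forall$ and $\varphi_\nec\in\lan_\nec$ with the following property. If $\mathcal D$ has a solution of width $T_n$, then both are falsified by a model based on a poset. Otherwise both are valid.
\end{prop}

\begin{proof}
We use systems $\mathcal D_k=(D_k,\iota,I_k,H_k,V_k)$ for $k\le n+1$. Let $\mathcal D_{n+1}=\mathcal D$, and let $\mathcal D_k$ be the counter system for $1\le k\le n$. Let $\mathcal D_0$ have two tiles, of which only $\iota$ is running, with $H_0=D_0\times(D_0\setminus\{\iota\})$, $I_0=D_0$ and $V_0=D_0\times D_0$.

A \emph{$k$-solution} is a solution of $\mathcal D_k$ of width $T_{k-1}$, where $T_{-1}=1$. For $k\le n$ there is exactly one, and its $t$-th tile belongs to the set $R_k$ of running tiles iff $t<T_k$.

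Take variables $p^k_d$ for $k\le n+1$, $d\in D_k$, and $m^k_d$ for $k\le n$, $d\in D_{k+1}$. Write $p^k_E=\bigvee_{d\in E}p^k_d$, $L_k=p^k_{D_k}$ and $L_{-1}=\bot$. Let $\theta$ be the conjunction of all well-defined instances of the following, where $d\ne d'$:
\begin{enumerate}[label=(T\arabic*)]
\item $\ineg(p^k_d\wedge p^k_{d'})$, \ $p^k_d\imp\nx p^k_{H_k(d)}$, \ and \ $\nx L_k\imp L_k$;
\item $\big(L_{k+1}\wedge(p^k_\iota\imp L_{k-1})\big)\imp L_k$;
\item $(p^k_\iota\wedge p^{k+1}_d)\imp m^k_d$ \ and \ $m^k_d\imp\nx m^k_d$;
\item $(m^k_d\wedge p^k_{R_k}\wedge\nx p^k_{D_k\setminus R_k})\imp\nx p^{k+1}_{V_{k+1}(d)}$;
\item $(m^k_\iota\wedge p^k_{R_k})\imp p^{k+1}_{I_{k+1}}$.
\end{enumerate}
Define
\[\varphi_\forall=(\forall\theta\wedge p^{n+1}_\iota)\imp L_n,\qquad
\varphi_\nec=(\nec^{n+2}\theta\wedge p^{n+1}_\iota)\imp L_n.\]

\emph{From a model to a solution.} Since $\val{\forall\theta}\subseteq\val{\nec^{n+2}\theta}$, it suffices to prove the following by induction on $k\le n+1$. If $y\in\val{\nec^{k+1}\theta\wedge p^k_\iota}\setminus\val{L_{k-1}}$, then for each $t$ there is a unique $d_t$ with $f^t(y)\in\val{p^k_{d_t}}$, and $(d_t)$ is a $k$-solution.

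Both $\nec^k\theta$ and $\theta$ hold along the orbit of $y$. By (T1), the sequence $(d_t)$ is well defined, starts with $\iota$ and respects $H_k$. This settles $k=0$.

Let $k\ge1$, put $N=T_{k-1}$, and fix $t$. By (T1), $L_k$ is true and $L_{k-1}$ is false at $f^t(y)$. By (T2), $p^{k-1}_\iota\imp L_{k-2}$ is false there. So the neighborhood
\[\val{\nec^k\theta}\cap\bigcap_{i\le N}f^{-i}\val{p^k_{d_{t+i}}}\]
of $f^t(y)$ contains a point $z\in\val{p^{k-1}_\iota}\setminus\val{L_{k-2}}$. By induction, the $\mathcal D_{k-1}$-tile of $f^i(z)$ is running exactly when $i<N$. Along the orbit of $z$ we have $\theta$, and hence $m^{k-1}_{d_t}$ by (T3). Now (T4) at $f^{N-1}(z)$ and (T1) at $f^N(z)$ give $d_t\mathrel{V_k}d_{t+N}$. When $t=0$, (T5) and (T1) likewise give $d_i\in I_k$ for all $i<N$.

\emph{From a solution to a model.} Let $(d^k_t)_{t<\omega}$ be a $k$-solution for each $k\le n+1$. The points of the model are the sequences $w=(t_{n+1},\dots,t_j)$ of natural numbers with $0\le j\le n+1$ and $t_{n+1}\ge\dots\ge t_j$. Let $v\peq w$ iff $v$ extends $w$, and let $f$ add $1$ to every entry. At $w$ as above, declare
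\[p^k_d\text{ true iff $k\ge j$ and }d=d^k_{t_k},\qquad
m^k_d\text{ true iff $k\ge j$ and }d=d^{k+1}_{t_{k+1}-t_k}.\]
Then $f$ is continuous, the truth sets are open, and (T1) holds everywhere.

If $L_{k+1}$ is true and $L_k$ is false at $w$, then $j=k+1$. Appending $0$ to $w$ then refutes $p^k_\iota\imp L_{k-1}$, which proves (T2). For (T3), note that $p^k_\iota$ implies $t_k=0$, and that $f$ preserves $t_{k+1}-t_k$. The antecedent of (T4) implies $t_k+1=T_k$, so the positions $t_{k+1}-t_k$ and $t_{k+1}+1$ are $T_k$ apart, as needed. The antecedent of (T5) implies $t_{k+1}=t_k<T_k$. Thus $\theta$ holds everywhere, and both formulas fail at the point $(0)$.
\end{proof}

\begin{thm}\label{ThmTower}
The logics $\itl_\forall$ and $\itl_{\ps\forall}$ are \tower-complete, and $\itl_\nec$ is \tower-hard. The lower bounds also hold over systems based on posets, and so apply to the logic of \cite{BDF17}.
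\end{thm}

\begin{proof}
Hardness follows from Lemma \ref{LemTiling} and Proposition \ref{PropTower}, since \tower\ is closed under complement. By \cite[\S10]{FD18}, a formula of $\lan_{\ps\forall}$ is falsifiable iff it is falsified by a quasimodel, in the sense of that article, whose size is bounded by a tower of exponentials of height linear in the length of the formula. Exhaustive search gives the upper bound.
\end{proof}

\section{The Complexity of the Full Logic}\label{SecHack}

We now show that the alternation of labels studied in \S\ref{SecPat} can store the contents of a queue.

A \emph{lossy channel system} has finitely many states, a finite alphabet $A$, and transitions of the forms $s\xrightarrow{!a}s'$ and $s\xrightarrow{?a}s'$ with $a\in A$. A \emph{configuration} is a pair $(s,u)$ with $u\in A^*$. The two kinds of transition allow the steps $(s,u)\to(s',ua)$ and $(s,au)\to(s',u)$, respectively. In addition, $(s,u)\to(s,v)$ is a step whenever $v$ is a scattered subword of $u$.

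Chambart and Schnoebelen \cite{CS} proved that it is $\hack$-hard to decide whether a given state $s_*$ is reachable from a given configuration $(s_0,\varepsilon)$. Here $\hack$ is the class of hyper-Ackermannian problems; a problem hard for it cannot be solved in multiply recursive time \cite{Schmitz}.

Fix such a system. Use its states as variables, take further variables $p_a,r_a$ for $a\in A$, and write $p=\bigwedge_ap_a$. Let $\theta$ be the conjunction of:
\begin{enumerate}[label=(C\arabic*)]
\item $\nx s\imp s$, for each state $s$;
\item $\nx(\nec p\imp s)\imp s$, for each state $s$;
\item $\nx(\ineg s'\imp\nec p_a)\imp s$, for each transition $s\xrightarrow{!a}s'$;
\item $(r_a\wedge\nx s')\imp s$, for each transition $s\xrightarrow{?a}s'$;
\item $s_*$, and $p_a\vee r_a$ for each $a\in A$.
\end{enumerate}
Being in state $s$ will be represented by the \emph{falsity} of $s$.

\begin{lem}\label{LemReach}
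If $s_*$ is reachable from $(s_0,\varepsilon)$, then $\forall\theta\imp s_0$ is valid.
\end{lem}

\begin{proof}
Suppose that $X$ falsifies the formula, so that $\theta$ holds everywhere and $s_0$ fails somewhere. Put
\[D_s=X\setminus\val s,\qquad G=\bigcap_nf^{-n}\val p,\qquad F_a=X\setminus\bigcap_nf^{-n}\val{p_a}.\]
Note that $f(G)\subseteq G\subseteq\val{p_a}$ and $f(\val{p_a}\cap F_a)\subseteq F_a$. We encode configurations by
\[E(s,\varepsilon)=G\cap D_s,\qquad E(s,au)=G\cap\cl\big(F_a\cap\cl E(s,u)\big).\]

\emph{Claim.} If $U$ is open and $f^n(U\cap E(s,\varepsilon))\subseteq E(s',v)$, then $f^n(U\cap E(s,u))\subseteq E(s',uv)$ for all $u$.

We use induction on $u$. Let $x\in U\cap E(s,au)$. Since $x\in G$, the set $U'=U\cap\bigcap_{i<n}f^{-i}\val{p_a}$ is a neighborhood of $x$. Therefore
\[x\in\cl\big(U'\cap F_a\cap\cl(U\cap E(s,u))\big).\]
Now $f^n(U'\cap F_a)\subseteq F_a$ and $f^n(x)\in G$. By continuity and the induction hypothesis, $f^n(x)\in E(s',auv)$, proving the Claim.

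By (C1), $f(E(s,\varepsilon))\subseteq E(s,\varepsilon)$. So by the Claim, $f$ maps each $E(s,u)$ into itself, and hence also each $\cl E(s,u)$. Since $\val{\nec p}\subseteq G$, (C2) gives
\begin{equation}\label{EqSep}
f(D_s)\subseteq\cl E(s,\varepsilon).
\end{equation}
In particular, $E(s_0,\varepsilon)\ne\varnothing$. We check that each kind of step preserves non-emptiness.

\emph{Losses.} If $v$ is a subword of $u$, then $E(s,u)\subseteq\cl E(s,v)$. This follows by induction on $u$, using $E(s,au)\subseteq\cl E(s,u)$ for deleted letters and the definition of $E$ for retained ones.

\emph{Writing.} Let $s\xrightarrow{!a}s'$ and $x\in E(s,\varepsilon)$. By (C3), $f(x)\in\cl(\val{\ineg s'}\cap\cl F_a)$. The set $\val{\ineg s'}$ is open and contained in $D_{s'}$, and $f(x)$ lies in the open set $\val{p_a}$. Hence $f(x)\in\cl(\val{p_a}\cap F_a\cap D_{s'})$. By \eqref{EqSep}, $f^2(x)\in E(s',a)$. The Claim yields $f^2(E(s,u))\subseteq E(s',ua)$.

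\emph{Reading.} Let $s\xrightarrow{?a}s'$ and $E(s,au)\ne\varnothing$. Choose $y\in F_a\cap\cl E(s,u)$, and $n$ with $f^n(y)\notin\val{p_a}$. By (C5), $f^n(y)\in\val{r_a}\cap\cl E(s,u)$, so $\val{r_a}$ meets $E(s,u)$. By (C4), $f(\val{r_a}\cap E(s,\varepsilon))\subseteq E(s',\varepsilon)$. The Claim with $U=\val{r_a}$ yields $E(s',u)\ne\varnothing$.

If $s_*$ is reachable, then so is $(s_*,\varepsilon)$, and therefore $D_{s_*}\ne\varnothing$. This contradicts (C5).
\end{proof}

\begin{lem}\label{LemSafe}
If $s_*$ is not reachable from $(s_0,\varepsilon)$, then $\forall\theta\imp s_0$ is not valid.
\end{lem}

\begin{proof}
Let $\dagger$ be a new letter. For $u\in(A\cup\{\dagger\})^*$, call $(s,u)$ \emph{safe} if $s_*$ is not reachable from the configuration obtained by erasing each $\dagger$. Safety is preserved by steps of the system, by passing to subwords, and by appending $\dagger$.

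Let $X$ consist of the triples $(u,\alpha,e)$, where $u\in(A\cup\{\dagger\})^*$, $e\in\{0,1\}$, and $\alpha\in\{0,1\}^\omega$ contains at most $|u|$ ones. The points with $e=1$ are isolated. A point $(u,\alpha,0)$ has the basic neighborhoods
\[U_n(u,\alpha)=\{(uv,\beta,e)\in X:\beta_i=\alpha_i\text{ for all }i<n\}.\]
These are open, since $(uv,\beta,0)\in U_n(u,\alpha)$ implies $U_n(uv,\beta)\subseteq U_n(u,\alpha)$.

Put $f(u,\alpha,e)=(u',\alpha',0)$, where $\alpha'$ is the shift of $\alpha$, and $u'$ is $u$ with its first $\alpha_0$ letters deleted. Then $f$ maps $U_{n+1}(u,\alpha)$ into $U_n(u',\alpha')$, so it is continuous. At $(u,\alpha,e)$, declare:
\begin{itemize}
\item $s$ false iff $(s,u)$ is safe;
\item $r_a$ true iff $\alpha_0=1$ and $u$ begins with $a$;
\item $p_a$ false iff $\alpha_0=1$ and $u=a$.
\end{itemize}
A variable true at $(u,\alpha,0)$ is true on $U_1(u,\alpha)$; for $p_a$, note that $\alpha_0=1$ forces $u\neq\varepsilon$. So the truth sets are open. The formulas (C1), (C4) and (C5) hold everywhere, by the definitions and the closure properties of safety.

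For (C2) and (C3), let $s$ be false at $x$, and write $f(x)=(u,\alpha,0)$. Then $(s,u)$ is safe. Fix $n$.

Choose $\beta$ so that $y=(u\dagger,\beta,1)\in U_n(u,\alpha)$. The words along the orbit of $y$ are suffixes of $u\dagger$, so $p$ holds on this orbit. As $y$ is isolated, $\nec p$ is true at $y$, while $s$ is false there. Since $n$ was arbitrary, $\nec p\imp s$ is false at $f(x)$. This proves (C2).

Given $s\xrightarrow{!a}s'$, choose $\beta$ with exactly $|u|+1$ ones so that $y=(ua,\beta,1)\in U_n(u,\alpha)$. Since $(s',ua)$ is safe and $y$ is isolated, $\ineg s'$ is true at $y$. The orbit of $y$ falsifies $p_a$ when it reaches the last one of $\beta$, so $\nec p_a$ is false at $y$. Hence $\ineg s'\imp\nec p_a$ is false at $f(x)$, proving (C3).

Thus $\theta$ holds everywhere, while $s_0$ is false at $(\varepsilon,0^\omega,0)$.
\end{proof}

The two lemmas give a polynomial-time reduction, and hence the following.

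\begin{thm}\label{ThmHack}
The logics $\itl_{\nec\forall}$ and $\itl$ are $\hack$-hard. In particular, neither is decidable in primitive recursive, or even multiply recursive, time.
\end{thm}

\begin{cor}
The bound in Theorem \ref{ThmFinite} cannot be taken multiply recursive in the length of $\varphi$, and there is no multiply recursive reduction of $\itl$ to $\itl_{\ps\forall}$.
\end{cor}

\section{Concluding Remarks}\label{SecConc}

We have shown that `henceforth' can be added to the intuitionistic temporal logic of dynamical systems without losing decidability, although it greatly increases the complexity. Table \ref{TableResults} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Modalities&In \cite{FD18}&In this article\\
\hline
$\nx,\forall$, with or without $\ps$&Decidable&\tower-complete\\
$\nx,\nec$, with or without $\ps$&C.e.&Decidable, \tower-hard\\
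$\nx,\nec,\forall$, with or without $\ps$&C.e.&Decidable, $\hack$-hard\\
\hline
\end{tabular}
\medskip
\caption{Validity over the class of all dynamical systems.}\label{TableResults}
\end{table}

For the logics with $\nec$, we do not have matching bounds. Our algorithm uses Kruskal's theorem, while the reduction of \S\ref{SecHack} only uses patterns without branching. That reduction also relies on $\forall$ to keep its axioms in force as the argument moves from one orbit to another.

\begin{question}
Does $\itl$ belong to $\hack$? Does $\itl_\nec$ belong to \tower?
\end{question}

A second, stronger reading of `henceforth' is studied in \cite{BDFK}, where it denotes the largest open $f$-invariant subset of $\val\varphi$. Our quasimodels do not cover this operator.

\begin{question}
Does $\itl$ remain decidable when the strong `henceforth' is added?
\end{question}

\end{document}
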